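\documentclass[twocolumn,pre]{revtex4}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theo}{\bf Theorem}
\newtheorem{lem}{\bf Lemma}
\newtheorem{prop}{\bf Proposition}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\eps{\varepsilon}

\begin{document}

\title{Sharp threshold for resolving non-differentiable generalized
synchrony}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The function that links a synchronized response to its chaotic drive
is often non-differentiable, and may be discontinuous. Delays are known
to reduce its H\"older constant, but they do not improve its H\"older
exponent. We show that this exponent does not determine how much data
is needed. If the response equations and the observable are of class
$C^r$ and the joint invariant measure has dimension $D$, then
$\eps^{-D/r}$ measurements of one scalar observable, up to an
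arbitrarily small change of the power, suffice to reproduce it from the
drive with accuracy $\eps$. No method achieves a smaller power. For
globally stable synchrony measured with Gaussian noise, the sharp power
is $2+D/r$. The equations are unknown, the response state is hidden,
stability is required only on average, and no mixing is assumed. The
same procedure is a test of synchrony: its score tends to one in the
synchronous regime, and to zero for almost every linear observable of a
response that produces entropy of its own.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec1}

A response oscillator is in generalized synchrony with a chaotic drive
when it forgets its initial state and becomes a function of the driving
trajectory~\cite{Rulkov95,Parlitz96}. This function is smooth when the
response contracts strongly enough. Otherwise it is in general only
H\"older continuous, and if the contraction holds only on average it
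may be merely measurable~\cite{Hunt97,Stark99,Afr01}. A finite sample of
its graph then looks like a cloud, and this has raised doubts that such
synchrony can be observed at all~\cite{So02}.

Rulkov and Afraimovich~\cite{RA03} showed that the past of the drive
helps. They considered an invertible drive and a Lipschitz response that
contracts by a factor $\rho<1$ at every step. They proved that for close
orbits a delay makes the H\"older constant small, while the exponent
stays near
\begin{equation}\label{alpha0}
\alpha_0=\Bigl(1+\frac{\log(\gamma_+\gamma_-)}{\log(1/\rho)}\Bigr)^{-1}.
\end{equation}
Here $\gamma_\pm$ are Lipschitz constants of the drive and its inverse.
Prehistory is also used in~\cite{ACR02,He03,KMH11}. Other detection
methods fit a series chosen by description length~\cite{Brown98},
kernels~\cite{Suetani}, Volterra functionals~\cite{Schumacher} or
recurrent networks~\cite{Ibanez,Amigo}. To our knowledge, none of these
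works determines the amount of data that is needed. A H\"older estimate
alone leads to $\eps^{-d/\alpha_0}$ cells for accuracy $\eps$ and a
$d$-dimensional drive, and this power diverges as $\rho\to1$.

Here we find the exact power. Let the response and the measured
observable be of class $C^r$, and let $D$ be the dimension of the joint
invariant measure. We prove that $\eps^{-a}$ measurements suffice if
$a>D/r$, and that in general they do not if $a<D/r$. Thus a wrinkled
synchronization function costs as much as a $C^r$ function on a set of
dimension $D$. Under the hypotheses of~\cite{RA03} one has $r=1$ and
$D\le\min(d+\ell,d/\alpha_0)$, where $\ell$ is the dimension of the
response, so the power stays bounded as $\rho\to1$. For $C^\infty$
equations any $a>0$ suffices. We need neither uniform contraction, nor
an invertible drive, nor continuity of the synchronization function.

The closest result we know is that of Kohler and Krzy\.zak~\cite{KK20}.
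They showed that a regression function generated by a smooth hidden
recursion can be estimated at the rate of one step of the recursion.
Their inputs are independent, the hidden state is scalar, the number of
steps is fixed, and the rate involves the ambient dimension. Ziemann,
Sandberg and Matni~\cite{ZSM22} obtained rates from one trajectory with
observed state, under contraction or mixing. In our problem the number
of steps grows with the accuracy, the response may expand along part of
the orbit, and it has to be modeled on an unknown fractal set. The
statistical tools are classical: piecewise polynomial
coding~\cite{KT59}, counting of short hypotheses~\cite{Blumer},
selection by pairwise tests~\cite{Birge}, and lower bounds from bump
functions~\cite{Stone}. Their adaptation to intrinsic dimension is also
known for ordinary regression~\cite{NI20}.

Section~\ref{Sec2} explains the idea on the example of~\cite{RA03}.
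Section~\ref{Sec3} proves the upper bound, the validity of the test and
the lower bound, and estimates $D$. Section~\ref{Sec4} treats noise. The
scope of the results is discussed in the Conclusions.

\section{Analytical example}\label{Sec2}

Consider the system of~\cite{Hunt97} that was studied numerically
in~\cite{RA03}. Only the contracting coordinate $x_n$ of the driving
baker map enters the response. It is sent to $0.3x_n$ or to
$0.3+0.7x_n$, the branches occurring independently with probability
$1/2$, and
\begin{equation}\label{baker}
y_{n+1}=cy_n+\cos(2\pi x_n),\qquad 0<c<1 .
\end{equation}
The law $\mu$ of $x_n$ has support $[0,1]$, and $y_n=h(x_n)$ with $h$
continuous. We take $c$ such that $h$ is not differentiable.

In~\cite{RA03} the data are sorted by the mask of the last $m$ branches.
On each mask, $y_n$ is fitted by a polynomial in $x=x_{n-m}$ of degree
$p-1=30$. The order of the error can be found exactly when $0.7^p<c$.
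Given the mask, $x$ has law $\mu$ and
\begin{gather*}
y_n=c^m\,[h(x)+w(x)],\\
w(x)=\sum_{k=0}^{m-1}c^{-1-k}\cos 2\pi(a_k+b_kx),
\end{gather*}
with $0<b_k\le0.7^k$. Hence $|w^{(p)}|\le K$, where $K$ depends neither
on $m$ nor on the mask. The Taylor polynomial of $c^mw$ therefore gives
an error $O(c^m)$.

No fit does better. The functions with $K$-Lipschitz derivative of order
$p-1$ form a closed subset of $L^2(\mu)$, since this subset is the sum
of a compact set and a finite-dimensional space. It contains $P-w$ for
every polynomial $P$ of degree less than $p$, and it does not contain
$h$. So the mean squared error satisfies
\begin{equation}\label{mse}
E_{MS}(m)\asymp c^{2m}.
\end{equation}
Accuracy $\eps$ thus takes $2^m\asymp\eps^{-\log2/\log(1/c)}$ separate
fits, about $\eps^{-1.94}$ for $c=0.7$.

It is much cheaper to approximate the recursion. Replace the cosine
in~(\ref{baker}) by a polynomial with error $(1-c)\eps/2$, and iterate
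over the last $O(\log(1/\eps))$ values of the drive, starting from
$y=0$. The result is within $\eps$ of $y_n$, and the rule is written in
$O(\log^2(1/\eps))$ bits. Iteration produces the wrinkles, so they need
not be stored. We now extend this observation to nonlinear responses
that are unknown, hidden and stable only on average.

\section{Theoretical results}\label{Sec3}

We study the skew product $F(x,y)=(f(x),g(x,y))$ with $x\in\R^d$ and
$y\in\R^\ell$. Let $p_n=(x_n,y_n)$, $n\in\Z$, be a bounded, stationary
and ergodic orbit of $F$. Denote the law of $p_0$ by $\nu$ and its
support by ${\cal A}$. The measured signal is the scalar
$z_n=\varphi(p_n)$. We use the maximum norm throughout.

Assume that $f$ is Lipschitz on the projection of ${\cal A}$, and that
$g$ and $\varphi$ are Lipschitz on $\R^{d+\ell}$. Let the integer
$L\ge2$ bound all three constants. We say that $g$ and $\varphi$ are of
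class $C^r$, for an integer $r\ge1$, if their derivatives of order $r-1$
are locally Lipschitz. We assume this from now on. For $r=1$ it is no
further restriction.

For $u=(u^0,\dots,u^q)$ let $g_q(u,y)$ be the state reached from $y$
under the inputs $u^0,\dots,u^{q-1}$. Let ${\rm Lip}_{q,\eta}(u,y)$ be
the least common Lipschitz constant of the maps $g_q(u',\cdot)$,
$|u'-u|\le\eta$, on the ball of radius $\eta$ about $y$. Synchrony means
the following two conditions.

\smallskip\noindent
(A) $y_0$ is a measurable function of $(x_n)_{n\le0}$.

\smallskip\noindent
(B) There is $\chi>0$ such that for each $\delta>0$ one can find
arbitrarily large $q$, and $\eta>0$, with
\[
\P\{{\rm Lip}_{q,\eta}((x_0,\dots,x_q),y_0)>e^{-\chi q}\}\le\delta .
\]

\noindent
If $g$ is continuously differentiable and its largest conditional
Lyapunov exponent is below $-\chi$, then (B) holds. Indeed,
$\|\partial_yg_q\|<e^{-\chi q}$ with probability tending to one, and
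${\rm Lip}_{q,\eta}$ decreases to $\|\partial_yg_q\|$ as $\eta\to0$.
Sometimes we use a global form of (A), which implies (A).

\smallskip\noindent
(A$'$) There is a bounded set $B$, containing $y_0$ almost surely, such
that ${\rm diam}\,g_m((x_{-m},\dots,x_0),B)\to0$ in probability as
$m\to\infty$.

\smallskip\noindent
The hypotheses of~\cite{RA03} give (A$'$) and (B) for every ergodic
measure on the attractor, once $g$ is extended by projection onto the
ball of dissipation.

Let $V(s,M)$ be the supremum of the $\nu$-measure of a union of at most
$M$ balls of radius $s$. Put
\begin{align*}
D&=\inf\{a:\ V(s,s^{-a})\to1\ \mbox{as}\ s\to0\},\\
\underline D&=\sup\{a:\ V(s,s^{-a})\to0\ \mbox{as}\ s\to0\}.
\end{align*}
Then $0\le\underline D\le D\le d+\ell$. If the pointwise dimension of
$\nu$ exists and is constant almost everywhere, both numbers are equal
to it. This is so for hyperbolic measures of $C^2$
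diffeomorphisms~\cite{BPS}.

\begin{lem}\label{cover}
Let $a>D$ and $C>0$. For small $s$ there are at most $s^{-a}$ points of
${\cal A}$ such that, with probability tending to one as $s\to0$, every
$p_n$ with $0\le n\le C\log(1/s)$ is within $s$ of one of them.
\end{lem}

{\em Proof}. Choose $a'>D$ and $\beta>0$ with $a'(1+\beta)<a$. There are
$O(s^{-a'(1+\beta)})$ balls of radius $s^{1+\beta}$, centered in
${\cal A}$, whose union $U$ has measure tending to one. Let
$k=\lfloor\beta\log(1/s)/\log L\rfloor$, and take the centers together
with their first $k$ images under $F$. For small $s$ these are at most
$s^{-a}$ points. The time interval contains a bounded number of
multiples of $k$, so with probability tending to one the orbit is in $U$
at all of them. The other times are then covered because
$L^ks^{1+\beta}\le s$. $\Box$

\smallskip
We now define the rules that will be fitted to the data. They carry an
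error bound along with the state, as in interval
arithmetic~\cite{Moore}, and they may abstain. A {\em model} consists of
the following rational data:
\begin{itemize}
\item integers $q,J,m$ and positive numbers $s,\eta,\Delta,R_0,R_*$;
\item a starting list of pairs $(W,y_W)$, where $W$ is a cube in
$\R^{d(m+1)}$ and $y_W\in\R^\ell$;
\item a table of entries $(\bar u,\bar y,P,\Lambda)$, where
$(\bar u,\bar y)\in\R^{d(q+1)+\ell}$, $P$ is a polynomial map from this
space to $\R^{\ell+1}$, and $\Lambda>0$.
\end{itemize}
The dimension $\ell$ and the degrees are part of the model.

To answer at time $n$, the model sets $t_j=n-(J+1-j)q$ and
$u_j=(x_{t_j},\dots,x_{t_j+q})$ for $0\le j\le J$. It finds the first
cube $W$ that contains $(x_{t_0-m},\dots,x_{t_0})$ and puts
$\hat y_0=y_W$. If there is no such cube, it abstains.

At step $j=0,\dots,J$ it considers the cubes $|y-\bar y|\le s$ of all
entries with $|u_j-\bar u|\le s$. It finds in them a point $y^*$ nearest
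to $\hat y_j$, with ties broken by a fixed rule. It abstains if there is
no such entry, if $|y^*-\hat y_j|>R_j$, or if $R_j>\eta/8$. Otherwise it
uses the entry of $y^*$ to compute
\begin{equation}\label{step}
(\hat y_{j+1},v_j)=P(u_j,y^*),\qquad R_{j+1}=2\Lambda R_j+\Delta .
\end{equation}
The answer is $v_J$, provided that $R_J\le R_*$. Otherwise the model
abstains.

The answer depends only on the drive over the last $(J+1)q+m$ steps, and
we call this number the {\em memory}. The {\em length} of a model is its
number of bits in a fixed encoding that spends $O(\log k)$ bits on a
fraction with terms at most $k$. Fewer than $2^{b+1}$ models have length
at most $b$. A {\em hit} is an answer within $\eps$ of $z_n$.

\begin{theo}[Short models]\label{short}
Assume {\rm(A)} and {\rm(B)}, and let $a>D/r$ and $\delta>0$. For all
small $\eps$ there is a model of length at most $\eps^{-a}$ and memory
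$O(\log(1/\eps))$ that hits with probability at least $1-\delta$. Under
{\rm(A$'$)} it can be chosen so that, almost surely, every answer it
gives is a hit.
\end{theo}

{\em Proof}. Choose $a'>D$ and $0<\gamma\le1$ with $(1+\gamma)a'/r<a$.
Decreasing $\chi$, we make $e^{-\chi}$ rational. Put
\[
\Gamma=\log(2L)+\chi/2,\qquad \kappa=\gamma\chi/(16\Gamma).
\]
Call block $j$ {\em bad} if
${\rm Lip}_{q,\eta}(u_j,y_{t_j})>e^{-\chi q}$. By (B), fix $q$ and a
rational $\eta$ such that $e^{\chi q/2}\ge2$ and a block is bad with
probability at most $\kappa\delta/3$. Let $E_1$ be the event that, for
every $j\ge1$, at most $\kappa j$ of the first $j$ blocks are bad. The
maximal ergodic inequality for the shift by $q$ gives
$\P(E_1)\ge1-\delta/3$. Below, constants do not depend on $\eps$.

{\em Starting list.} Put $R_0=\eta/16$. By (A), there are $m$ and a
continuous function $\psi$ such that
$|\psi(x_{-m},\dots,x_0)-y_0|\le R_0/2$ with probability at least
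$1-\delta/3$. Cover a neighborhood of the possible arguments by a fine
finite grid of cubes $W$. Choose $y_W$ within $R_0/2$ of all values of
$\psi$ on the concentric doubled cube $2W$. Then the event $E_2$ that
$\hat y_0$ is defined and $|\hat y_0-y_{t_0}|\le R_0$ has probability at
least $1-\delta/3$.

Under (A$'$) we choose the list differently. Take $m$ such that the set
of windows $w$ with ${\rm diam}\,g_m(w,B)\le R_0/4$ has probability at
least $1-\delta/3$. Keep only the cubes for which $2W$ meets this set.
If the grid is fine enough, $g_m(2W,B)$ has diameter at most $R_0/2$,
and we take $y_W$ within $R_0$ of all its points. Again
$\P(E_2)\ge1-\delta/3$, and now $E_2$ occurs whenever $\hat y_0$ is
defined. In both cases the list is independent of $\eps$.

{\em Table.} Take dyadic $s\asymp\eps^{(1+\gamma)/r}$, and put
\[
J=\lceil 8\log(1/\eps)/(\chi q)\rceil .
\]
The pair $(u_j,y_{t_j})$ is a Lipschitz function of $p_{t_j}$. By
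Lemma~\ref{cover}, there are $O(s^{-a'})$ rational centers
$(\bar u,\bar y)$ with the following property. The event $E_3$ that each
$(u_j,y_{t_j})$, $j\le J$, is within $s/2$ of a center has probability
at least $1-\delta/3$ for small $\eps$.

The map
\[
G(u,y)=\bigl(g_q(u,y),\,\varphi(u^q,g_q(u,y))\bigr)
\]
is of class $C^r$ and has Lipschitz constant at most $L^{q+1}$. For each
center, let $P$ be its Taylor polynomial of degree $r-1$, with
coefficients rounded to within $s^r$. Then $|P-G|\le\Delta/2$ on the
cube of radius $s$, for a dyadic $\Delta\asymp\eps^{1+\gamma}$. Put
$\Lambda=e^{-\chi q}$ if
${\rm Lip}_{q,\eta/2}(\bar u,\bar y)\le e^{-\chi q}$, and $\Lambda=L^q$
otherwise. Finally, take a dyadic $R_*$ between $\eps/(8L^{q+1})$ and
$\eps/(4L^{q+1})$.

Each entry takes $O(\log(1/\eps))$ bits. The length is therefore
$O(s^{-a'}\log(1/\eps))$, which is at most $\eps^{-a}$ for small $\eps$.
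We also assume that $s\le\eta/4$ and $\Delta\le\eps/2$.

{\em On $E_2$ every answer is a hit.} Suppose that
$|\hat y_j-y_{t_j}|\le R_j$ and that step $j$ is performed. Then
$|y^*-y_{t_j}|\le2R_j$. Both points are within $s+2R_j\le\eta/2$ of
$\bar y$, and $|u_j-\bar u|\le\eta/2$. So $\Lambda$ is a Lipschitz
constant of $g_q(u_j,\cdot)$ between these points, and
\[
|\hat y_{j+1}-y_{t_j+q}|\le\Delta+2\Lambda R_j=R_{j+1}.
\]
By induction the error bounds are valid at all performed steps. If an
answer is given, then $|v_J-z_n|\le\Delta+2L^{q+1}R_*\le\eps$.

{\em On $E_1\cap E_2\cap E_3$ an answer is given.} Suppose that the
steps $i<j$ have been performed, where $j\le J$. We have just seen that
the center used at step $i$ is within $\eta/2$ of $(u_i,y_{t_i})$. If
block $i$ is not bad, its entry therefore has $\Lambda_i=e^{-\chi q}$.
In all cases
\[
2\Lambda_i\le
\exp\bigl(-\chi q/2+\Gamma q\,{\bf 1}\{i\ \mbox{bad}\}\bigr).
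\]
On $E_1$, the product of the first $j$ factors $2\Lambda_i$ is at most
$e^{-\chi qj/4}$. The product over any run of these steps is at most
$e^{\Gamma\kappa qJ}=O(\eps^{-\gamma/2})$. Hence~(\ref{step}) gives
\begin{equation}\label{radius}
R_j\le e^{-\chi qj/4}R_0+O(J\eps^{1+\gamma/2}),
\end{equation}
which is at most $\eta/8$ for small $\eps$. On $E_3$, the true state
$y_{t_j}$ lies in one of the cubes considered at step $j$. So
$|y^*-\hat y_j|\le R_j$, and step $j$ is performed too. Since
$e^{-\chi qJ/4}\le\eps^2$, inequality~(\ref{radius}) gives
$R_J=o(\eps)$, so $R_J\le R_*$. The three events together have
probability at least $1-\delta$. $\Box$

\smallskip
The Lipschitz property of $f$ served only to place the centers. Without
it one can cover a whole bounded region, and $D$ is replaced by
$d(q+1)+\ell$. In the example of Sec.~\ref{Sec2}, $q$ is fixed and $r$
is arbitrary, so the theorem holds there for every $a>0$.

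We turn to the data. Let $N=\lceil\eps^{-a}\rceil$, and let $T\ge N$
depend on $\eps$ in any way. The drive is recorded for $-N\le n\le T$.
The signal $z$ is measured at $N$ independent, uniformly distributed
times in $\{1,\dots,T\}$. Among the models of length at most
$b=N/\log N$ and memory at most $N$, {\em select one with the most hits
at these times}. This uses no knowledge of $f$, $g$, $\varphi$, $\ell$,
$r$, $\chi$ or $D$.

Let the score $\hat H$ be the fraction of hits of the selected model at
the measurement times. Let $H$ be its fraction of hits at all times
$1,\dots,T$. When $T\gg N$, almost all of these times are unobserved.

\begin{theo}[Detection]\label{detect}
As $\eps\to0$, the following limits hold in probability.

{\rm(i)} Under {\rm(A)} and {\rm(B)}, if $a>D/r$, then $\hat H\to1$ and
$H\to1$.

{\rm(ii)} If instead the joint system has positive entropy relative to
the drive, then for almost every linear function $\varphi$ of $y$, and
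every $a>0$, we have $\hat H\to0$ and $H\to0$.
\end{theo}

{\em Proof}. Condition on the orbit and apply Hoeffding's inequality to
each model. With probability at least $1-2^{b+2}e^{-2b}$,
\begin{equation}\label{occam}
|\hat H(M)-H(M)|\le\sqrt{b/N}
\end{equation}
for all competing models $M$. So it is enough to treat one of the two
fractions.

(i) Apply Theorem~\ref{short} with an exponent between $D/r$ and $a$.
For small $\eps$ its model competes, and its expected score is at least
$1-\delta$. The selected model scores at least as much, and $\delta$ is
arbitrary.

(ii) Let ${\cal X}$ be the $\sigma$-algebra generated by the whole
driving trajectory. We use the relative Rokhlin--Sinai
theorem~\cite{Zhang}. It gives an invariant $\sigma$-algebra
$\Pi\supset{\cal X}$, the relative Pinsker algebra, that has zero
entropy relative to ${\cal X}$ and contains
$\bigcap_k\sigma({\cal X},I_n:n\le-k)$ for every finite-valued
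stationary process $I_n$ defined on the system.

We first show that the law of $y_0$ given $\Pi$ has no atoms. Let $w_n$
be the mass that the law of $y_n$ given $\Pi$ assigns to the actual
value of $y_n$. Since $y_{n+1}=g(x_n,y_n)$, we have $w_{n+1}\ge w_n$. By
stationarity and ergodicity, $w_n$ is a constant $w$. If $w>0$, then
given $\Pi$ the state $y_0$ takes $1/w$ values, and it determines all
later states. The system then has zero entropy relative to $\Pi$, and
hence relative to ${\cal X}$, contrary to the hypothesis. So $w=0$.

It follows that two conditionally independent copies of $y_0$ are almost
surely distinct. By Fubini's theorem, almost every linear $\varphi$
separates them almost surely. For such $\varphi$, the law of $z_0$ given
$\Pi$ has no atoms.

Fix $\tau>0$. By dominated convergence, $\R$ has a finite partition into
intervals $I$ of positive length with
$\E\max_I\P(z_0\in I\,|\,\Pi)<\tau^2$. Let $I_n$ be the interval
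containing $z_n$, and let ${\cal F}_n=\sigma({\cal X},I_i:i\le n)$.
Since $\bigcap_k{\cal F}_{-k}\subset\Pi$, reverse martingale convergence
and Jensen's inequality give $k$ with
\[
\E\max_I\P(z_0\in I\,|\,{\cal F}_{-k})<\tau^2 .
\]
Call $n$ {\em easy} if $\max_I\P(z_n\in I\,|\,{\cal F}_{n-k})>\tau$.
This has probability less than $\tau$. By the ergodic theorem, at most
$\tau T$ times are easy, with probability tending to one.

Fix a model. Let $\beta_n=1$ if $n$ is not easy and the model gives an
answer within $\eps$ of the interval $I_n$, and let $\beta_n=0$
otherwise. The answer is ${\cal X}$-measurable, and for small $\eps$ it
is within $\eps$ of at most two intervals. Thus $\beta_n$ is
${\cal F}_n$-measurable and $\E(\beta_n|{\cal F}_{n-k})\le2\tau$.
Azuma's inequality on each residue class modulo $k$ gives
\[
\P\Bigl\{\sum_{n=1}^T\beta_n>3\tau T\Bigr\}
\le k\,e^{-\tau^2\lfloor T/k\rfloor/2}.
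\]
As $b=o(T)$, the sum of these probabilities over all competing models
tends to zero. So, with probability tending to one, all of them have
$H\le4\tau$. $\Box$

\smallskip
The rule ``declare synchrony if $\hat H>1/2$'' therefore separates the
two regimes. Case (ii) includes every Sinai--Ruelle--Bowen measure of a
$C^2$ skew product diffeomorphism with a positive conditional exponent,
by Pesin's formula for the joint system and Ruelle's inequality for the
drive. The proof also covers an ordinary time series, in which $T=N$,
every $z_n$ is measured and $\hat H=H$.

We next show that $D/r$ cannot be lowered for any given system. Let
$0\le\phi\le1$ be a smooth function that equals one on $[0,1]^{d+\ell}$
and is supported in $(-1,2)^{d+\ell}$. Given any $C^r$ observable
$\varphi_0$ and any $t>0$, put
\begin{equation}\label{random}
\varphi(p)=\varphi_0(p)+t\sum_{j\ge1}\frac{2^{-rj}}{j^2}
\sum_{v\in\Z^{d+\ell}}\theta_{jv}\,\phi(2^jp-v).
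\end{equation}
The $\theta_{jv}$ are uniform on $[-1,1]$ and independent of each other
and of the orbit. The perturbation has $C^r$ norm $O(t)$.

Consider any method that knows $f$, $g$, $\varphi_0$ and the whole
orbit. It chooses $N=\lceil\eps^{-a}\rceil$ times in advance, receives
$z$ at these times, and estimates $z_1,\dots,z_T$. Let $H$ again be its
fraction of hits.

\begin{theo}[Optimality]\label{lower}
Let $0<a<D/r$. There is a function $T_0(\eps)$ such that, if
$T\ge T_0(\eps)$, every method has $\liminf_{\eps\to0}\E H<1$ for the
observable~{\rm(\ref{random})}. If $a<\underline D/r$, then $\E H\to0$.
\end{theo}

{\em Proof}. Choose $0<\gamma<1$ and $a'$ with $ar/(1-\gamma)<a'<D$. In
the second case take $a'<\underline D$. Define $s=2^{-j}$ by
$s^r\le\eps^{1-\gamma}<(2s)^r$, and put $A=tj^{-2}s^r$. Then
$\eps/A\to0$.

Divide space into the cubes $Q_v=s(v+[0,1)^{d+\ell})$. Call $Q_v$
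{\em probed} if the support of $\phi(2^jp-v)$ contains a measured point.
There are at most $3^{d+\ell}N$ probed cubes, which is at most $s^{-a'}$
for small $\eps$. Let $\nu_T$ be the empirical measure of
$p_1,\dots,p_T$. By the ergodic theorem, we can choose $T_0(\eps)$ so
that $\E\sum_v|\nu_T(Q_v)-\nu(Q_v)|\le\eps$ for $T\ge T_0(\eps)$. The
expected fraction of time spent in probed cubes is then at most
$V(s,s^{-a'})+\eps$.

Condition on the orbit and the times, and let $p_n$ lie in a cube $Q_v$
that is not probed. Condition also on all coefficients except
$\theta=\theta_{jv}$. Then $z_n=A\theta+{\rm const}$, while the data do
not depend on $\theta$. The probability of a hit at time $n$ is at most
$\eps/A$. Therefore
\begin{equation}\label{hits}
\E H\le V(s,s^{-a'})+o(1).
\end{equation}
If $a'<\underline D$, the right side tends to zero. If $a'<D$, then
$V(s,s^{-a'})$ does not tend to one along dyadic $s$, since otherwise
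monotonicity of $V$ would give $D\le a'$. Every small dyadic $s$ arises
from some $\eps$, which proves the first claim. $\Box$

\smallskip
By dominated convergence, each method thus fails for some fixed
observable arbitrarily $C^r$-close to $\varphi_0$.

It remains to estimate $D$. The next bound is a form of Ledrappier's
bound by the Lyapunov dimension~\cite{Ledrappier}. We include a proof
for our definition of $D$.

\begin{prop}\label{dim}
Let $f$ be a continuously differentiable map of a submanifold of $\R^d$,
with Lyapunov exponents $\lambda_i$. Let $g$ be continuously
differentiable, with all conditional exponents at most $-\chi<0$. Then
\begin{equation}\label{KY}
D\le\sum_i\max(0,1+\lambda_i/\chi).
\end{equation}
\end{prop}

{\em Proof}. Put $S=\sum_i\max(0,\lambda_i+\chi)$ and
$n_q(p)=\prod_i\max(1,e^{\chi q}\sigma_i)$, where $\sigma_i$ are the
singular values of the derivative of $F^q$ at $p$. The exponents of $F$
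are the $\lambda_i$ together with the conditional ones. Hence
$q^{-1}\log n_q\to S$ in $L^1(\nu)$.

By linearization, there are a constant $C$ independent of $q$ and a
radius $s_0(q)$ with the following property. If $s\le s_0$ and
$p\in{\cal A}$, the image under $F^q$ of the $s$-ball about $p$ in
${\cal A}$ is covered by at most $Cn_q(p)$ balls of radius
$se^{-\chi q}$ centered in ${\cal A}$. Moreover, $n_q$ varies on the
$s$-ball by a factor of at most two.

Given $\delta>0$, fix $q$ with $\E|q^{-1}\log n_q-S|\le\delta^2$ and
$\log(2C)\le\delta q$. Cover ${\cal A}$ by balls of radius $s_0$ and
repeat the above step $J$ times. Give each final ball the product of the
weights $1/(Cn_q)$ at the centers of its ancestors. The total weight is
at most the number of initial balls. By Markov's inequality,
$\sum_{j<J}\log n_q(p_{jq})\le(S+\delta)qJ$ with probability at least
$1-\delta$. In that case $p_{Jq}$ lies in a final ball of weight at
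least $e^{-(S+2\delta)qJ}$. So $O(e^{(S+2\delta)qJ})$ balls of radius
$s_0e^{-\chi qJ}$ carry measure at least $1-\delta$. Since $\delta$ is
arbitrary, $D\le S/\chi$. $\Box$

\smallskip
Directions in which the drive contracts faster than the response cause
the wrinkles, yet they contribute nothing to~(\ref{KY}). For instance,
take the solenoid $f(\zeta,w)=(\zeta^2,\lambda w+\zeta)$, with complex
variables and $|\zeta|=1$, and the response $y_{n+1}=cy_n+\zeta_n$,
where $0<\lambda<c<1/2$. Let $\zeta_0$ be uniform and the successive
preimages be equally likely.

Two histories with the same $\zeta_0$ that first differ $k$ steps back
have opposite values of $\zeta_{-k}$. Since $c<1/2$, their present
values of $w$ and $y$ differ by amounts of order $\lambda^k$ and $c^k$.
So the H\"older exponent is at most $\log c/\log\lambda$, which tends to
zero with $\lambda$. On the other hand, turning $\zeta_0$ by an angle
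$s$ along fixed branches moves $w$ and $y$ by $O(s)$. A ball of radius
$s$ centered in ${\cal A}$ therefore has measure of order
$s^{1+\log2/\log(1/c)}$. Thus~(\ref{KY}) is an equality, and the sharp
threshold is
\[
a=\frac1r\Bigl(1+\frac{\log2}{\log(1/c)}\Bigr)
\]
for every $\lambda<c$.

\section{Effects of noise}\label{Sec4}

Suppose first that the response is measured with noise. At the random
times $n_i$ we receive $Z_i=z_{n_i}+\xi_i$. The $\xi_i$ are independent
of each other and of everything else, and
$\E e^{t\xi_i}\le e^{\sigma^2t^2/2}$ for all real $t$, with $\sigma>0$
fixed. In~\cite{RA03} the fitting error could not fall below the noise
variance. The noiseless signal can nevertheless be recovered with any
accuracy.

Put $\omega=\log(1/\eps)$, and now let the models of length at most
$b=N\eps^2/\omega^2$ and memory at most $N$ compete. For two models with
answers $v_i$ and $v_i'$ define
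\[
S(M,M')=\sum\bigl[(Z_i-v_i)^2-(Z_i-v_i')^2\bigr],
\]
where the sum runs over the measurements at which both answer. Call $M$
{\em admissible} if $S(M,M')\le N\eps^2/\omega$ for all competing $M'$.
Select an admissible model that answers at the largest number of
measurements. As before, $H$ counts hits of the noiseless signal at the
times $1,\dots,T$.

\begin{theo}[Noisy response]\label{noise}
{\rm(i)} Under {\rm(A$'$)} and {\rm(B)}, if $a>2+D/r$, then $H\to1$ in
probability.

{\rm(ii)} For Gaussian noise of variance $\sigma^2$,
Theorem~\ref{lower} holds with $D/r$ and $\underline D/r$ replaced by
$2+D/r$ and $2+\underline D/r$.
\end{theo}

{\em Proof}. (i) Fix $\delta>0$. Apply Theorem~\ref{short} with accuracy
$\eps/\omega$ and an exponent between $D/r$ and $a-2$. For small $\eps$
we obtain a competing model $M_*$ that abstains with probability at most
$\delta$ and never errs by more than $\eps/\omega$.

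Condition on the orbit and the times. Writing $d_i=v_i-z_{n_i}$ and
$d_i'=v_i'-z_{n_i}$, we have
\[
S(M,M')=\sum\bigl[d_i^2-d_i'^2-2\xi_i(d_i-d_i')\bigr].
\]
The exponential Markov inequality with parameter $1/(8\sigma^2)$ shows
that, except with probability $2e^{-2b}$,
\[
\Bigl|2\sum\xi_i(d_i-d_i')\Bigr|
\le\frac14\sum(d_i-d_i')^2+16\sigma^2b .
\]
With probability tending to one this holds for all pairs that include
$M_*$. Since $(d-d')^2\le2d^2+2d'^2$, for these pairs
\begin{gather}
S\le\frac32\sum d_i^2+16\sigma^2b,\label{up}\\
S\ge\frac12\sum d_i^2-\frac32\sum d_i'^2-16\sigma^2b.\label{down}
\end{gather}
The sum of squared errors of $M_*$ is at most $b$. So~(\ref{up}) gives
$S(M_*,M')=O(b)=o(N\eps^2/\omega)$, and $M_*$ is admissible.

Let $M$ be the selected model. Its admissibility and~(\ref{down}), with
$M'=M_*$, give $\sum d_i^2\le4N\eps^2/\omega$ for small $\eps$. Hence
$M$ misses at most $4N/\omega$ of the measurements at which both models
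answer. If $M_*$ abstains at a fraction $\beta$ of the measurements,
then $M$ abstains at a fraction at most $\beta$. So $M$ hits at a
fraction at least $1-2\beta-4/\omega$ of them. Finally,
$\E\beta\le\delta$, and~(\ref{occam}) transfers the bound to $H$.

(ii) We modify the proof of Theorem~\ref{lower}. Call $Q_v$ probed if
the support of its bump contains more than $\sigma^2/A^2$ measured
points, counted with multiplicity. The number of probed cubes is at most
\[
3^{d+\ell}NA^2/\sigma^2=O(\eps^{-(a-2+2\gamma)}).
\]
For small $\gamma$ this is at most $s^{-a'}$ with some $a'<D$, or with
$a'<\underline D$ in the second case. Negative $a'$ is allowed, and then
no cube is probed.

Let $p_n$ lie in a cube that is not probed, and condition as before.
Compare the true experiment with the one in which the term containing
$\theta$ is deleted from the measurements, but not from $z_n$. In the
latter, a hit has probability at most $\eps/A$. The likelihood ratio of
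the true experiment to the modified one has second moment at most $e$,
because at most $\sigma^2/A^2$ Gaussian means are shifted, each by at
most $A$. By the Cauchy--Schwarz inequality, the true probability of a
hit is at most $(e\eps/A)^{1/2}\to0$. Thus~(\ref{hits}) holds again, and
the proof ends as before. $\Box$

\smallskip
Suppose next that the drive is recorded with errors of size at most
$\eps^{1+\gamma_0}$, where $\gamma_0>0$ is fixed. Theorem~\ref{short}
then holds for all such records at once. To see this, take
$\gamma<\gamma_0$ in its proof, so that the errors are $o(s^r)$. The
doubled cubes absorb them in the starting list, and the margin $s/2$
absorbs them in $E_3$. The true block $u_j$ stays within $\eta/2$ of the
center $\bar u$ that is used. The value of $G$ changes by $o(s^r)$,
which is below the unused margin $\Delta/2$.

Consequently Theorems~\ref{detect}(i) and~\ref{noise}(i) remain true if
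the record is independent of the measurement times and of the $\xi_i$.
The drive is thus needed with about the same precision as the response.
An estimate through a H\"older exponent $\alpha$ would ask for precision
$\eps^{1/\alpha}$. No symbolic coding is used, so the errors in symbols
that were a concern in~\cite{RA03} do not arise.

\section{Conclusions}

The amount of data needed to resolve generalized synchrony is set by the
smoothness of the equations and the dimension of the joint measure. The
sharp power is $D/r$ for exact measurements, and $2+D/r$ for noisy
measurements of a globally stable response. The H\"older exponent of the
synchronization function does not enter. For infinitely smooth equations
these powers become $0$ and $2$, however wrinkled the function is.

The results have several limits. They are asymptotic, and the selection
is an exhaustive search for which we give no efficient algorithm. The
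lower bounds concern reconstruction over long records, and a bare
yes-or-no decision may take fewer measurements.
Theorem~\ref{detect}(ii) does not cover unsynchronized responses of zero
relative entropy, such as an independent quasiperiodic oscillator.
Finally, the errors in the drive must decrease with the desired
accuracy. We have not treated a fixed level of noise in the drive.

\end{document}
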